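# Delsarte Cliques, Rank One DAHAs, and a Non-Symmetric Version of Leonard's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a $Q$-polynomial distance-regular graph with a Delsarte clique $C$, and let $x\in C$. For the dual polar graphs, Lee and Tanaka showed that the primary module of the generalized Terwilliger algebra $\mathbf T(x,C)$ is a module for a nil-DAHA, and they set the goal of a non-symmetric version of Leonard's theorem. We prove such a theorem. We define non-symmetric Leonard systems by a duality property and show that each is an irreducible module for an algebra $\mathbb H$, which specializes to the DAHA of type $(C_1^\vee,C_1)$ and to its degenerate forms. The converse holds away from roots of unity. It follows that $\mathbb H$ acts on the primary module of every such graph, outside two degenerate cases. For the Hamming, Johnson, Grassmann and dual polar graphs, we determine exactly which irreducible $\mathbf T(x,C)$-modules carry this action. We also obtain the corresponding non-symmetric polynomials, with their recurrence and orthogonality relations.

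*2020 Mathematics Subject Classification:* 05E30; 20C08; 33D45; 33D80

## 1 Introduction

A $Q$-polynomial distance-regular graph carries two systems of orthogonal polynomials which are dual to each other. Leonard [9] showed that this duality forces the polynomials into the terminating branch of the Askey scheme, and Terwilliger [16, 17] recast the theorem as a classification of *Leonard pairs*. The polynomials at the top of the scheme have non-symmetric companions, governed by the *double affine Hecke algebra* (DAHA) of type $(C_1^\vee,C_1)$ [13].

Lee [5, 6] found these companions inside graphs. He attached an algebra $\mathbf T$ to a Delsarte clique and one of its vertices, and proved for graphs of $q$-Racah type that the *primary* $\mathbf T$-module is a DAHA-module. Lee and Tanaka [8] treated the dual polar graphs, where a nil-DAHA appears, and named a non-symmetric version of Leonard's theorem as the goal of the project. Lee [7] then treated the Grassmann graphs, using another of the confluent algebras of Mazzocco [10]; see also [4]. These works each handle one type of parameters and one $\mathbf T$-module. On the algebraic side, Nomura and Terwilliger [11] obtained Leonard pairs of $q$-Racah type from DAHA-modules, and Park, Lee and Baek [12] classified a family of multiplicity-free modules for a nil-DAHA. In both papers the algebra is given in advance.

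Here we assume only duality, and we derive the algebra from it. Our first main result says that every *non-symmetric Leonard system* (Definition 3.1) is an irreducible module for an algebra $\mathbb H$ and has an explicit normal form. The converse holds away from roots of unity; cf. Theorems 4.2 and 4.4. This extends the main theorems of [8] in two directions.

First, they hold in a uniform form for the primary module of every $Q$-polynomial distance-regular graph with a Delsarte clique, outside two degenerate cases; cf. Lemma 2.3 and Theorems 5.1 and 8.1. Among the new cases are the Hamming, Johnson and bilinear forms graphs.

Second, they hold beyond the primary module. An irreducible $\mathbf T$-module of dimension at least two can carry the action only if it is *mixed*, in the sense of Section 5. For the Hamming, Johnson, Grassmann and dual polar graphs this condition is also sufficient; cf. Theorems 6.1 and 7.3. In the dual polar case we recover the nil-DAHA of [8] on every mixed module. One might hope that being mixed is sufficient for all graphs, but Example 5.3 disproves this. Theorem 5.2 gives the additional condition.

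Section 2 sets up the graphs. Sections 3 and 4 contain the linear algebra, and Sections 5–7 apply it to $\mathbf T$-modules. Section 8 concerns the polynomials.

Vector spaces are complex and finite-dimensional. A polynomial is *affine* if its degree is at most one. We write $\hat Y$ for the characteristic vector of a set $Y$ of vertices, and $[i]=(q^i-1)/(q-1)$.

## 2 Distance-regular graphs and Delsarte cliques

Let $\Gamma$ be a distance-regular graph with vertex set $X$, diameter $D\ge3$, distance matrices $A_i$, adjacency matrix $A=A_1$, and Bose–Mesner algebra $M=\mathbb C[A]$; see [1]. Suppose that $\Gamma$ is $Q$-polynomial with respect to the ordering $E_0,\dots,E_D$, with eigenvalues $\theta_0,\dots,\theta_D$. Let $\theta_{\min}$ be the least eigenvalue and $E_{\min}$ its idempotent. For $y\in X$ put $A^*(y)=|X|\operatorname{diag}(E_1\hat y)$. This matrix takes a value $\theta_i^*$ on $\Gamma_i(y)$, the $\theta^*_i$ are distinct, and $E_iA^*(y)E_j=0$ for $|i-j|>1$ [15].

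Fix a *Delsarte clique* $C$, i.e., a clique of size $1-\theta_0/\theta_{\min}$, and fix $x\in C$. Then $E_{\min}\hat C=0$. Let $C_i$ be the set of vertices at distance $i$ from $C$, and define the *cells*
$$X_{2i}=C_i\cap\Gamma_i(x),\qquad X_{2i+1}=C_i\cap\Gamma_{i+1}(x).$$
Thus $C_i=X_{2i}\cup X_{2i+1}$ and $\Gamma_i(x)=X_{2i-1}\cup X_{2i}$. Put $P_k=\operatorname{diag}(\hat X_k)$, and let $\mathbf W$ be the span of the $\hat X_k$. The next lemma is standard (cf. [5]); we include a proof valid for all types.

**Lemma 2.1.** *The non-empty cells are $X_0,\dots,X_{2D-1}$. The $\hat C_i$ span $M\hat C$, and $\mathbf W=M\hat x+M\hat C$. We have $P_kAP_l=0$ for $|k-l|>2$, and for $k\ge 0$ every vertex of $X_{k+2}$ has a neighbor in $X_k$.*

*Proof.* The entries of $E_{\min}$ are non-zero and alternate in sign with the distance [1, Section 4.1]. Hence $E_{\min}\hat C=0$ shows that $C_D=\varnothing$, and that a vertex of $C_i$ is at distance $i$ from exactly $N_i$ vertices of $C$, where $N_i$ depends only on $i$ and $0<N_i<|C|$. So
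$$A_i\hat C=N_i\hat C_i+(|C|-N_{i-1})\hat C_{i-1},$$
and the $\hat C_i$ span $M\hat C$. It follows that $|X_{2i}|=\langle A_i\hat x,\hat C_i\rangle$ does not depend on $x\in C$, and so equals $N_i|C_i|/|C|$. Since $\Gamma_D(x)\subset C_{D-1}$, the $2D$ cells are non-empty.

The vectors $\hat X_{2i-1}+\hat X_{2i}$ and $\hat X_{2i}+\hat X_{2i+1}$ span $\mathbf W$, so $\mathbf W=M\hat x+M\hat C$. An edge changes the distances from $x$ and from $C$ by at most one, which gives the vanishing statement. For the last claim, step towards $x$ if $k$ is even and towards $C$ if $k$ is odd. ∎

Put $B=A^*(x)$ and $\tilde B=|C|^{-1}\sum_{y\in C}A^*(y)$. By Lemma 2.1, $\tilde B$ takes a constant value $\tilde\theta^*_i$ on $C_i$. Moreover
$$E_iBE_j=E_i\tilde BE_j=0\qquad\text{if } |i-j|>1.\tag{2.1}$$

**Assumption 2.2.** The scalars $\tilde\theta_0^*,\dots,\tilde\theta^*_{D-1}$ are distinct.

This says that $\tilde B$ detects the distance from $C$. It excludes very little.

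**Lemma 2.3.** *Assumption 2.2 holds unless $\theta_1=\theta_{\min}$ (in which case $\tilde B=0$) or the ordering has Bannai–Ito type.*

*Proof.* Let $W'$ be the orthogonal complement of $M\hat x$ in $\mathbf W$. It has one eigenvector of $B$ for each of $\theta^*_1,\dots,\theta^*_{D-1}$. By Lemma 2.1, $A$ induces bijections between consecutive two-dimensional eigenspaces of $B$ in $\mathbf W$, so $A$ is irreducible tridiagonal on $W'$. Thus $W'$ is irreducible under $A,B$, and $A$ has $D-1$ eigenvalues on it. By (2.1) their indices are consecutive. Since $E_0W'=E_{\min}W'=0$, we get $\theta_{\min}\in\{\theta_1,\theta_D\}$.

If $\theta_{\min}=\theta_D$, then $C$ has width $1$ and dual width $D-1$. For such a subset, Tanaka [14, Proposition 4.6] proved that $A,\tilde B$ act on $M\hat C$ as a Leonard pair unless the type is Bannai–Ito. In a Leonard pair both operators have simple spectrum. ∎

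Let $T$, $\tilde T$, $\mathbf T$ be the algebras generated by $\{A,B\}$, $\{A,\tilde B\}$, $\{A,B,\tilde B\}$, respectively. They are closed under conjugate-transposition, and $\mathbf T$ contains the $P_k$. Modules for them are subspaces of $\mathbb C^X$. We call $\mathbf W$ the *primary* $\mathbf T$-module.

## 3 Non-symmetric Leonard systems

A *Leonard pair* consists of two operators, each irreducible tridiagonal in an eigenbasis of the other. In the non-symmetric version, one of the two is replaced by a commuting pair, and "tridiagonal" by "pentadiagonal".

**Definition 3.1.** Let $\dim W=n+1\ge3$. Operators $A,B,\tilde B$ on $W$ form a *non-symmetric Leonard system* if the following hold, possibly after interchanging $B$ and $\tilde B$.

- (NL1) There is a basis $v_0,\dots,v_n$ with $Bv_k=\theta^*_{\lceil k/2\rceil}v_k$ and $\tilde Bv_k=\tilde\theta^*_{\lfloor k/2\rfloor}v_k$. The $\theta^*_i$ are distinct, and so are the $\tilde\theta_i^*$.
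- (NL2) In this basis, $A_{kl}=0$ for $|k-l|>2$ and $A_{kl}\neq0$ for $|k-l|=2$.
- (NL3) $A$ is diagonalizable, and its spectral projections $E_i$ can be ordered so that (2.1) holds.
- (NL4) No proper non-zero subspace is invariant under $A,B,\tilde B$.
- (NL5) For each of the pairs $A,B$ and $A,\tilde B$, the space $W$ is a direct sum of two non-zero invariant subspaces.

Fix such a system. By (NL5) there are idempotents $\pi,\tilde\pi\notin\{0,1\}$ such that $\pi$ commutes with $A,B$ and $\tilde\pi$ commutes with $A,\tilde B$. The matrix of $\pi$ is block diagonal with blocks $\{0\},\{1,2\},\{3,4\},\dots$, and that of $\tilde\pi$ has blocks $\{0,1\},\{2,3\},\dots$. Replacing $\pi$ by $1-\pi$ if necessary, we assume $\pi v_0=v_0$.

**Lemma 3.2.** *In every $2\times2$ block of $\pi$ or $\tilde\pi$, both off-diagonal entries are non-zero.*

*Proof.* Let $p\in\{\pi,\tilde\pi\}$. The $(k,k+3)$-entry of $Ap=pA$ reads
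$$A_{k,k+2}\,p_{k+2,k+3}=p_{k,k+1}A_{k+1,k+3}.$$
So if one block has upper entry zero, then $p$ is lower triangular. In that case the $(k,k+2)$-entry gives $p_{kk}=p_{k+2,k+2}$. As $p\ne0,1$, the diagonal of $p$ alternates between $0$ and $1$. Then one eigenspace of $p$ is spanned by the $v_k$ with $k$ even (if $p=\pi$) or $k$ odd (if $p=\tilde\pi$). This eigenspace is invariant under $A,B,\tilde B$, contrary to (NL4). For the lower entries, transpose all the matrices. ∎

**Proposition 3.3.** *The pair $A,B$ is a Leonard pair on each of $\pi W$, $(1-\pi)W$. The pair $A,\tilde B$ is a Leonard pair on each of $\tilde\pi W$, $(1-\tilde\pi)W$.*

*Proof.* Let $U$ be $\pi W$ or $(1-\pi)W$. By Lemma 3.2, $U$ meets each two-dimensional eigenspace of $B$ in a line, so $B$ has simple spectrum on $U$. By (NL2), the map induced by $A$ between two neighboring eigenspaces of $B$ is injective or surjective, and it commutes with $\pi$. Hence $A$ is irreducible tridiagonal in the eigenbasis of $B$ on $U$.

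So $U$ is irreducible under $A,B$, and $A$, being diagonalizable, has simple spectrum on $U$. By (NL3), $B$ is tridiagonal in the eigenbasis of $A$. It is irreducible tridiagonal because $U$ is irreducible. The proof for $\tilde\pi$ is the same. ∎

**Lemma 3.4.** *A tridiagonal matrix commuting with an irreducible tridiagonal matrix $Y$ is an affine polynomial in $Y$.*

*Proof.* Since $Y$ has a cyclic vector, the matrix is a polynomial in $Y$ of some degree $j$ less than the size of $Y$. If $j\geq2$, its $(0,j)$-entry is non-zero. ∎

## 4 The algebra $\mathbb H$

**Definition 4.1.** Let $f,g,\tilde f,\tilde g$ be affine polynomials. The algebra $\mathbb H=\mathbb H(f,g,\tilde f,\tilde g)$ is generated by commuting elements $B,\tilde B$ and idempotents $\pi,\tilde\pi$, subject to $\pi B=B\pi$, $\tilde\pi\tilde B=\tilde B\tilde\pi$, and
$$\begin{aligned}\pi\tilde B\pi&=f(B)\pi,&(1-\pi)\tilde B(1-\pi)&=g(B)(1-\pi),\\ \tilde\pi B\tilde\pi&=\tilde f(\tilde B)\tilde\pi,&(1-\tilde\pi)B(1-\tilde\pi)&=\tilde g(\tilde B)(1-\tilde\pi).\end{aligned}\tag{4.1}$$

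Put $Z=1-(\pi-\tilde\pi)^2$. As for any two idempotents, $Z$ commutes with $\pi,\tilde\pi$, and $Z\pi=\pi\tilde\pi\pi$. The first line of (4.1) is equivalent to the single relation
$$\pi\tilde B+\tilde B\pi-\tilde B=(f+g)(B)\pi-g(B),\tag{4.2}$$
which is of Bernstein–Lusztig type. Let $P,P'$ be the projections of a module onto joint eigenspaces of $(B,\tilde B)$ with eigenvalues $(b,c)$, $(b,c')$. Then (4.2) gives
$$\bigl(c+c'-f(b)-g(b)\bigr)P'\pi P=\delta_{c,c'}\bigl(c-g(b)\bigr)P.\tag{4.3}$$
The analogous formulas hold for $\tilde\pi$. We can now state our first main result.

**Theorem 4.2.** *Every non-symmetric Leonard system $A,B,\tilde B$ on $W$ extends to an irreducible $\mathbb H$-module structure on $W$, for some $f,g,\tilde f,\tilde g$, in which $Z$ is a polynomial of degree one in $A$. After rescaling the basis, the block on $v_k,v_{k+1}$ of $\tilde\pi$ ($k$ even) or $\pi$ ($k$ odd) is*
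$$\begin{pmatrix}\mu_k&\mu_k(1-\mu_k)\\1&1-\mu_k\end{pmatrix},\qquad \mu_{2i}=\frac{\theta^*_i-\tilde g(\tilde\theta^*_i)}{\theta^*_i-\theta^*_{i+1}},\qquad \mu_{2i-1}=\frac{\tilde\theta^*_{i-1}-g(\theta^*_i)}{\tilde\theta^*_{i-1}-\tilde\theta^*_i},\tag{4.4}$$
*with $\mu_k\ne0,1$. Whenever the terms are defined, we have*
$$\tilde\theta^*_{i-1}+\tilde\theta^*_i=(f+g)(\theta_i^*),\qquad \theta^*_i+\theta^*_{i+1}=(\tilde f+\tilde g)(\tilde\theta^*_i).\tag{4.5}$$

*Proof.* Take $\pi,\tilde\pi$ as in Section 3. On $\pi W$, the operator $\pi\tilde B\pi$ commutes with $B$, and by (NL3) it is tridiagonal in the eigenbasis of $A$. By Proposition 3.3 and Lemma 3.4 it equals $f(B)$ with $f$ affine. The other relations in (4.1) follow in the same way.

Dually, $\pi\tilde\pi\pi$ commutes with $A$ and is tridiagonal in the eigenbasis of $B$ on $\pi W$. Hence $Zv_0=\ell(A)v_0$ with $\ell$ affine. By (NL2) and Lemma 3.2, the last non-zero coordinate of $A^iv_0$ has index $2i$ (if $2i\le n$), and that of $A^i\tilde\pi v_0$ has index $2i+1$ (if $2i+1\le n$). Therefore
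$$W=\mathbb C[A]v_0+\mathbb C[A]\tilde\pi v_0.\tag{4.6}$$
Since $Z-\ell(A)$ kills $v_0$ and commutes with $A$ and $\tilde\pi$, it is zero. We have $Z_{20}=\pi_{21}\tilde\pi_{10}\ne0$, so $\deg\ell=1$. Irreducibility now follows from (NL4).

By Lemma 3.2 we may rescale the basis so that the lower entry of each block is $1$. Each block has trace $1$ and determinant $0$, so it has the stated shape with $\mu_k\neq0,1$. The off-diagonal case of (4.3) gives (4.5), and the diagonal case then gives $\mu_k$. ∎

We turn to the converse. Write $(f+g)(\lambda)=\sigma\lambda+\sigma_0$ and $(\tilde f+\tilde g)(\lambda)=\tilde\sigma\lambda+\tilde\sigma_0$, and put $\beta=\sigma\tilde\sigma-2$.

**Lemma 4.3.** *The following* (i), (ii) *hold.*

(i) *The element $Q=\sigma B^2+\tilde\sigma\tilde B^2-\sigma\tilde\sigma B\tilde B-\sigma\tilde\sigma_0B-\tilde\sigma\sigma_0\tilde B$ is central in $\mathbb H$.*

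(ii) *There are scalars $\gamma,\varrho$ with the following property. Let $Z$ be diagonalizable on an $\mathbb H$-module, with spectral projections $E_z$. If $z\ne z'$ and one of $E_{z'}BE_z$, $E_{z'}\tilde BE_z$ is non-zero, then*
$$z^2-\beta zz'+z'^2=\gamma(z+z')+\varrho.\tag{4.7}$$

*Proof.* (i) The commutator of (4.2) with $\tilde B$ shows that $\pi$ commutes with $\tilde B^2-(f+g)(B)\tilde B$, and hence with $Q$. By symmetry, so does $\tilde\pi$.

(ii) Put $\rho=2\pi-1$ and $\tilde\rho=2\tilde\pi-1$, and let $\mathfrak A$ be the subalgebra they generate. Put $w=\rho\tilde\rho+\tilde\rho\rho=4Z-2$ and $c=\rho\tilde\rho-\tilde\rho\rho$. Then $c^2=w^2-4$, and $c$ anticommutes with $\rho$ and $\tilde\rho$. Let $\delta,\tilde\delta$ be the linear coefficients of $f-g$, $\tilde f-\tilde g$, and put $a=\delta+\sigma\rho$, $\tilde a=\tilde\delta+\tilde\sigma\tilde\rho$. For the row vector $\mathbf B=(B,\tilde B)$, relation (4.2) and its analogue give, modulo vectors with entries in $\mathfrak A$,
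$$\rho\mathbf B\equiv\mathbf B\begin{pmatrix}\rho&a\\0&-\rho\end{pmatrix},\qquad \tilde\rho\mathbf B\equiv\mathbf B\begin{pmatrix}-\tilde\rho&0\\\tilde a&\tilde\rho\end{pmatrix}.$$
Hence
$$w\mathbf B+\mathbf Bw\equiv\mathbf BN,\qquad N=\begin{pmatrix}a\tilde a&\sigma c\\-\tilde\sigma c&\tilde aa\end{pmatrix}.$$
Let $a'=\delta-\sigma\rho$ and $\tilde a'=\tilde\delta-\tilde\sigma\tilde\rho$. We have $ca=a'c$, $c\tilde a=\tilde a'c$, and
$$a\tilde a+\tilde a'a'=\tilde aa+a'\tilde a'=\sigma\tilde\sigma w+2\delta\tilde\delta .$$
It follows that
$$N^2-(\sigma\tilde\sigma w+2\delta\tilde\delta)N+\sigma\tilde\sigma(w^2-4)+(\delta^2-\sigma^2)(\tilde\delta^2-\tilde\sigma^2)=0.$$
Since $E_{z'}\mathfrak AE_z=0$, right multiplication by $N$ acts on $E_{z'}\mathbf BE_z$ as the scalar $(4z-2)+(4z'-2)$. Substituting this for $N$, and $4z-2$ for $w$, gives an equation of the form (4.7). ∎

Call $\mathbb H$ *aperiodic* if $\beta\ne\zeta+\zeta^{-1}$ for every root of unity $\zeta\neq1$. In this case $\sigma\tilde\sigma\neq0$. Moreover, a periodic sequence $(y_i)$ for which $y_{i-1}-\beta y_i+y_{i+1}$ is constant must itself be constant, as its Fourier expansion shows.

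**Theorem 4.4.** *Let $\mathbb H$ be aperiodic. Let $W$ be an irreducible $\mathbb H$-module of dimension at least $3$ on which $Z,B,\tilde B$ are diagonalizable. Then $Z,B,\tilde B$ form a non-symmetric Leonard system on $W$.*

*Proof.* We use an eigenvalue diagram, as in [11]. Let $\Sigma$ be the joint spectrum of $(B,\tilde B)$, with eigenspaces $W_p$. We have $|\Sigma|>1$, since irreducible modules for two idempotents have dimension at most $2$. By Lemma 4.3(i), $\Sigma$ lies on a conic $Q=\mathrm{const}$. Two distinct points of the conic with the same first (resp. second) coordinate are therefore exchanged by the involution
$$\iota(b,c)=(b,(f+g)(b)-c)\qquad\bigl(\text{resp. }\tilde\iota(b,c)=((\tilde f+\tilde g)(c)-b,c)\bigr).$$
By (4.3), $\pi W_p\subset W_p+W_{\iota p}$, and the diagonal part of $\pi$ on $W_p$ is a scalar unless $\iota p=p$. The same holds for $\tilde\pi$ and $\tilde\iota$. Join two distinct points of $\Sigma$ if $\iota$ or $\tilde\iota$ exchanges them. This graph has valency at most $2$, and it is connected by irreducibility.

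Suppose that $\Sigma$ is stable under both involutions. For $p\in\Sigma$, each coordinate $y_i$ of $(\tilde\iota\iota)^ip$ is periodic, with $y_{i-1}-\beta y_i+y_{i+1}$ constant. So $\tilde\iota\iota p=p$, which forces $\iota p=p=\tilde\iota p$. This contradicts $|\Sigma|>1$.

Hence the graph is a path $p_0,\dots,p_n$, which we orient so that one of the involutions moves $p_n$ out of $\Sigma$. By symmetry, assume $p_1=\tilde\iota p_0$. Choose an eigenvector $v_0\in W_{p_0}$ of $\pi$. Let $v_{k+1}$ be the $W_{p_{k+1}}$-component of $\tilde\pi v_k$ ($k$ even) or $\pi v_k$ ($k$ odd). The relevant diagonal parts are scalars and $\pi,\tilde\pi$ are idempotent, so the $v_k$ span a submodule. They therefore form a basis, and (NL1) holds. The blocks have the shape (4.4), and $\mu_k\ne0,1$ by irreducibility.

Now $Z=1-\pi-\tilde\pi+\pi\tilde\pi+\tilde\pi\pi$ satisfies (NL2). The entries $Z_{01},Z_{10}$ are non-zero multiples of $\pi_{00}+\mu_1-1\neq0$. An invariant subspace is spanned by basis vectors, so (NL4) follows. The idempotents $\pi,\tilde\pi$ give (NL5).

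Finally, join distinct eigenvalues $z,z'$ of $Z$ if $B$ or $\tilde B$ has a non-zero block between them. This graph is connected. By (4.7), $z$ has at most two neighbors, and if it has two then their sum is $\beta z+\gamma$. Aperiodicity excludes a cycle, so the graph is a path. This is (NL3). ∎

**Corollary 4.5.** *Let $\mathbb H$ be aperiodic and $n\geq2$. Let $(\theta_i^*)_{i=0}^{\lceil n/2\rceil}$ and $(\tilde\theta^*_i)_{i=0}^{\lfloor n/2\rfloor}$ each consist of distinct scalars, and suppose that (4.5) holds and that $\mu_k\neq0,1$ in (4.4). Complete the blocks (4.4) with $1\times1$ blocks equal to $0$ or $1$, and suppose that (4.1) holds on these two end blocks. Then $Z,B,\tilde B$ form a non-symmetric Leonard system if and only if $Z$ is diagonalizable. This is the case when $0<\mu_k<1$ for all $k$.*

*Proof.* Formula (4.3) holds on every block, so we have an $\mathbb H$-module. It is irreducible, since the joint spectrum is simple and the off-diagonal entries are non-zero. Apply Theorem 4.4. If all $\mu_k\in(0,1)$, a diagonal change of basis makes $\pi$ and $\tilde\pi$ real symmetric. ∎

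We next relate $\mathbb H$ to the DAHA of type $(C_1^\vee,C_1)$. This DAHA has invertible generators $\mathcal T_0,\mathcal T_1,Y$. Its defining relations say that each of $\mathcal T_0$, $\mathcal T_1$, $q^{-1/2}Y\mathcal T_0^{-1}$, $Y^{-1}\mathcal T_1^{-1}$ is annihilated by a polynomial $(\lambda-k)(\lambda+k^{-1})$, with its own scalar $k$.

**Proposition 4.6.** *Let $\beta=q+q^{-1}\ne\pm2$, and let $W$ be an irreducible $\mathbb H$-module. After affine changes of $B$ and $\tilde B$, we have on $W$*
$$B=Y+Y',\qquad\tilde B=q^{-1/2}Y+q^{1/2}Y',\qquad YY'=Y'Y=\varepsilon\in\{0,1\}.$$
*For suitable scalars $u,u_0$, the operators $t=\pi-u$ and $s=Y't$ satisfy*
$$t^2=(1-2u)t+u(1-u),\qquad s^2=u_0s+\varepsilon u(1-u).$$
*Relations of the same form hold for $\tilde t=\tilde\pi-\tilde u$ and $\tilde s=q^{-1/2}Y\tilde t$. If $\varepsilon u(1-u)\tilde u(1-\tilde u)\ne0$, then $W$ is a DAHA-module.*

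*Proof.* As $\sigma\tilde\sigma\ne0,4$, we can arrange that $\sigma_0=\tilde\sigma_0=0$ and $\sigma=\tilde\sigma=q^{1/2}+q^{-1/2}$. Define $Y,Y'$ by the first two equations. Then $Q=\sigma(4-\sigma^2)YY'$ is a scalar, and a common rescaling gives $YY'=\varepsilon$.

Relation (4.2) becomes $\pi Y-Y'\pi=Y-uB-u_0$ for some scalars $u,u_0$. This says that $s-u_0=(t-1+2u)Y$. Hence $s(s-u_0)=Y't(t-1+2u)Y=\varepsilon u(1-u)$. For $\tilde\pi$, replace $(Y,Y')$ by $(q^{1/2}Y',q^{-1/2}Y)$. For the last claim, take $\mathcal T_1=\sqrt{u(1-u)}\,t^{-1}$ and $\mathcal T_0=\sqrt{\tilde u(1-\tilde u)}\,\tilde t^{-1}$. ∎

In the remaining cases some of the quadratic relations lose their constant term, as in the nil-DAHAs and confluent algebras of [4, 8, 10]. The additive case $\beta=2$ is covered by Theorems 4.2 and 4.4 without any limit.

For later use, take non-zero $\kappa,\kappa'$ with $\kappa^2,\kappa'^2\ne-1$, and put
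$$\mathcal T=(\kappa+\kappa^{-1})\tilde\pi-\kappa^{-1},\qquad \mathcal T'=(\kappa'+\kappa'^{-1})\pi-\kappa'^{-1},\qquad\mathcal X=\mathcal T'\mathcal T,\qquad\tau=\kappa\kappa'.\tag{4.8}$$
Then $(\mathcal T-\kappa)(\mathcal T+\kappa^{-1})=0=(\mathcal T'-\kappa')(\mathcal T'+\kappa'^{-1})$. Expanding $\mathcal X$ and $\mathcal X^{-1}$ gives
$$\mathcal X+\mathcal X^{-1}=(\kappa+\kappa^{-1})(\kappa'+\kappa'^{-1})(Z-1)+\tau+\tau^{-1}.\tag{4.9}$$

## 5 Irreducible $\mathbf T$-modules

We return to $\Gamma$, under Assumption 2.2. An *$\mathbb H$-structure* on a $\mathbf T$-module is an action of some $\mathbb H(f,g,\tilde f,\tilde g)$ in which $B,\tilde B$ act as in Section 2 and $A$ acts as an affine polynomial in $Z$.

**Theorem 5.1.** *The operators $A,B,\tilde B$ form a non-symmetric Leonard system on $\mathbf W$. The orthogonal projections $\pi$ onto $M\hat x$ and $\tilde\pi$ onto $M\hat C$ define an irreducible $\mathbb H$-structure on $\mathbf W$, and*
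$$A=\theta_0-(\theta_0-\theta_{\min})(\pi-\tilde\pi)^2\quad\text{on }\mathbf W.$$

*Proof.* Axioms (NL1)–(NL3) follow from Lemma 2.1 and (2.1). Axiom (NL4) follows from (NL2), since $X_0$ and $X_1$ are joined by an edge. The subspaces $M\hat x$ and $M\hat C$, with their orthogonal complements, give (NL5). By Theorem 4.2, $Z$ is affine in $A$. Finally, $Z$ fixes $\hat X$ and kills $E_{\min}\hat x$, because the latter lies in $M\hat x$ and is orthogonal to $M\hat C$. ∎

An irreducible $T$-module (resp. $\tilde T$-module) is *thin* if $B$ (resp. $\tilde B$) has simple spectrum on it. Let $W$ be an irreducible $\mathbf T$-module. We call $W$ *mixed* if $P_kW\ne0$ for some even $k$ and for some odd $k$. We call $W$ *fully thin* if $\dim P_kW\le1$ for all $k$, and all its irreducible $T$- and $\tilde T$-submodules are thin.

**Theorem 5.2.** *Let $W$ be an irreducible $\mathbf T$-module with $\dim W\ge2$.*

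(i) *If $W$ is mixed and fully thin, then $W$ has an $\mathbb H$-structure. If also $\dim W\ge3$, then it affords a non-symmetric Leonard system.*

(ii) *If $W$ has an $\mathbb H$-structure, then $W$ is mixed. If also $\mathbb H$ is aperiodic and $\dim W\ge3$, then $W$ is fully thin.*

*Proof.* (i) If $\dim W=2$, then $W$ lies in two consecutive cells, and one of $B,\tilde B$, say $\tilde B$, is a scalar on $W$. Take $\pi=1$, and let $\tilde\pi$ be a spectral projection of $A$ of rank one.

Now let $\dim W\geq3$. Renumber the spaces $W_k=P_kW$ so that the first and last non-zero ones are $W_0$ and $W_n$. Interchanging $T$ and $\tilde T$ if necessary, we may assume that the eigenspaces of $B$ are the $W_{2i-1}+W_{2i}$ and those of $\tilde B$ are the $W_{2i}+W_{2i+1}$. Call them *blocks*, and let $v_k$ span $W_k$. For each of $T,\tilde T$, the space $W$ is an orthogonal sum of thin irreducible *components*. Each component meets consecutive blocks and is generated over $M$ by its first vector.

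In particular, $Mv_0$ is a $T$-component. If $W_1=0$, it is also a $\tilde T$-component, and so equals $W$. Then no block has dimension $2$, so the non-zero $W_k$ are $W_0,W_2,W_4,\dots$. This is impossible for a mixed module. Hence $W_1\ne0$, and $Mv_0+Mv_1$ is the sum of two $\tilde T$-components, both starting at $W_0+W_1$.

Let $u$ be the projection of $v_1$ onto $(Mv_0)^\perp$. Since $Mv_0\ne\mathbb Cv_0$, the space $Mv_0$ meets the block $W_1+W_2$ non-trivially. So $u$ is either zero or the first vector of a second $T$-component. Thus $Mv_0+Mv_1=Mv_0+Mu$ is a $\mathbf T$-module, and it equals $W$.

Apply the same argument with the cells in reverse order. It shows that $W_{n-1}\neq0$, and that the algebra having $W_{n-1}+W_n$ as a block has exactly two components, both reaching that block.

If $n$ is odd, this algebra is $\tilde T$. Both its components then meet every block. So all $W_k$ are non-zero, and $A$ induces bijections between consecutive blocks. These maps are triangular with diagonal entries $A_{k+2,k}$, which gives (NL2). Also $W$ is reducible for $T$, because $\dim(W_1+W_2)=2$.

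If $n$ is even, this algebra is $T$. Then $u\ne0$, and both $T$-components meet every block except $W_0$. As before, all $W_k$ are non-zero and $A_{k+2,k}\ne0$ for $k\ge1$. Moreover $A_{20}\neq0$, since otherwise $v_1\in Mv_0$.

In both cases (NL1)–(NL5) hold, and Theorem 4.2 applies.

(ii) If $W$ is not mixed, then $B$ and $\tilde B$ have the same eigenspaces on $W$. So $\pi$ and $\tilde\pi$, and hence $A$, commute with every $P_k$. This forces $\dim W=1$. The second claim follows from Theorem 4.4 and Proposition 3.3. ∎

**Example 5.3.** A mixed module need not have an $\mathbb H$-structure. Let $\Gamma$ be the Doob graph of diameter $3$, the Cartesian product of $K_4$ and the Shrikhande graph. Let $C=K_4\times\{s\}$.

The primary module of $K_4$ has an orthonormal basis on which the adjacency matrix is $\left(\begin{smallmatrix}0&\sqrt3\\\sqrt3&2\end{smallmatrix}\right)$. In the Shrikhande graph, take an eigenvector with eigenvalue $1$ of the hexagon induced on the neighbors of $s$. The square of the adjacency matrix is $4I+2J$. So this vector generates a two-dimensional module, supported at distances $1$ and $2$ from $s$, with matrix $\left(\begin{smallmatrix}1&\sqrt3\\\sqrt3&-1\end{smallmatrix}\right)$.

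The tensor product $W$ of these two modules meets $X_2,X_3,X_4,X_5$ in one dimension each. The compression of $A$ to the block $P_3W+P_4W$ is $\operatorname{diag}(3,-1)$. So $T$ contains the four cell projections on $W$, and $W$ is already irreducible for $T$. In an $\mathbb H$-structure $\pi$ would be $0$ or $1$, and $Z$ would have at most two eigenvalues. But $A$ has the eigenvalues $5,1,-3$ on $W$.

## 6 The Hamming, Johnson and Grassmann graphs

We use the natural ordering $\theta_0>\dots>\theta_D$, for which Assumption 2.2 holds by Lemma 2.3.

**Theorem 6.1.** *In a Hamming, Johnson or Grassmann graph, every irreducible $\mathbf T$-module is fully thin. Hence such a module of dimension at least $2$ has an $\mathbb H$-structure if and only if it is mixed.*

*Proof.* We follow the symmetry criterion of Terwilliger [15]. Consider the three algebras $T,\tilde T,\mathbf T$, with their partitions $\{\Gamma_i(x)\}$, $\{C_i\}$, $\{X_k\}$. It suffices to show that two vertices $y,z$ in the same part are exchanged by an automorphism fixing $x$, or $C$, or both, respectively. Indeed, the compression of the algebra to a part then consists of symmetric matrices. It is therefore commutative, and an irreducible module meets that part in dimension at most one.

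In a Hamming graph, take $x=0$ and let $C$ be the first coordinate axis. Permute the coordinates by an involution exchanging the supports of $y$ and $z$, and then permute the symbols in each coordinate, fixing $0$. When $C$ is to be fixed, treat the first coordinate separately; there $0$ must be fixed only if $x$ is.

In the other two families we may take $C=\{y:y\supset x_0\}$, where $x_0\subset x$ has size or dimension $D-1$. The distances from $x$ and $C$ are given by the sizes or dimensions of $y\cap x$ and $y\cap x_0$. In a Johnson graph, exchange $y\setminus z$ and $z\setminus y$ within each layer of the chain to be fixed.

In a Grassmann graph, the subspaces $y,z$ and the chain to be fixed form a representation of a quiver of type $D_4$ or $D_5$. By Gabriel's theorem [2], its indecomposable summands are determined by their dimension vectors, which are positive roots. A summand of central dimension $2$ has dimension $1$ at both $y$ and $z$. So exchanging $y$ and $z$ fixes the class of every summand, except for the lines lying in exactly one of $y,z$. As $y$ and $z$ meet each member of the chain in equal dimensions, these two kinds of lines occur equally often in each layer. Hence the representation is isomorphic to the one with $y,z$ exchanged. ∎

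## 7 The dual polar graphs and a nil-DAHA

Let $\Gamma$ be a dual polar graph over $\mathbb F_q$ with parameter $e$, in the natural ordering. We recall the following from [1, Section 9.4] and [8, Sections 3 and 4]. The clique $C$ consists of the $1+q^e$ vertices containing a hyperplane $x_0$ of $x$. No edge joins $X_{2i-1}$ to $X_{2i}$. Both $\theta^*_i$ and $\tilde\theta_i^*$ are non-constant affine functions of $q^{-i}$. Finally,
$$\theta_j=\alpha+\frac{q^{D+e-j}-q^j}{q-1},\qquad\alpha=\frac{1-q^e}{q-1}.$$

Let $U$ be $x$ or $x_0$. The *level* of a vertex $y$ is $\dim U-\dim(U\cap y)$, which is its distance from $x$ or $C$, respectively. Write $A=L+F+R$, where the three terms lower, preserve and raise the level. Let $K$ act as $q^{-i}$ on level $i$. For $U=x$, the next two lemmas are known [15, 19].

**Lemma 7.1.** $FR-qRF=(q^e-1)R$.

*Proof.* Let $y,y'$ have levels $i,i+1$. We count their common neighbors at levels $i$ and $i+1$.

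Suppose that $y,y'$ are adjacent, and put $w=y\cap y'$. Then $y=w+\langle p\rangle$ with $p\in U$. Another vertex $w+\langle p'\rangle$ with $p'\in U$ would span a totally isotropic space together with $y$, which is impossible. So all $q^e-1$ common neighbors have level $i+1$.

Suppose that $y,y'$ are at distance $2$. Their common neighbors contain $w=y\cap y'$. We pass to the polar space $w^\perp/w$ of rank $2$, replacing $U$ by the image of $U\cap w^\perp$. There $y\cap y'=0$, so $y\cap U$ is a point $p$ and $y'\cap U=0$. The $q+1$ common neighbors pass through the $q+1$ points of $y$, one through each. The one through $p$ has level $i$. If another one met $U$, it would be orthogonal to $p$ without containing it, contrary to its maximality. So the other $q$ have level $i+1$. ∎

**Lemma 7.2.** *The matrix $\Upsilon=K(F-\alpha)$ commutes with $A$ and $K$. Every irreducible module for $A,K$ is thin. Suppose that such a module has levels $r,\dots,r+d$, and that $\theta_t$ is its largest eigenvalue. Put $e'=D+e-2t-d$. Then it has a basis $u_0,\dots,u_d$, with $u_i$ at level $r+i$, such that*
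$$Au_i=b_{i-1}u_{i-1}+a_iu_i+c_{i+1}u_{i+1},$$
$$b_i=q^{t+e'+i}[d-i],\qquad c_i=q^t[i],\qquad a_i=\theta_t-b_i-c_i.$$

*Proof.* Lemma 7.1 says that $(F-\alpha)R=qR(F-\alpha)$. So the symmetric matrix $\Upsilon$ commutes with $R$, and hence with $L$ and $A$. Thus $\Upsilon$ is a scalar on an irreducible module, and there
$$K^2A-(q+q^{-1})KAK+AK^2=(2-q-q^{-1})K^2F\in\mathbb C[K].$$
Let $v$ be an eigenvector of $E_tKE_t$ in the $\theta_t$-eigenspace of the module. By (2.1), $(A-\theta_{t+1})Kv\in\mathbb Cv$. (If $t=D$, define $\theta_{D+1}$ by the formula above.) By induction on $j$, we get $AK^jv\in\mathbb C[K]v$. So the module equals $\mathbb C[K]v$ and is thin.

Let the $u_i$ be the level components of $v$, and put $c_0=b_d=0$. The equations for $Av$ and $AKv$ give
$$c_i+a_i+b_i=\theta_t,\qquad qc_i+a_i+q^{-1}b_i-\theta_{t+1}=\mathrm{const}\cdot q^i.$$
Also $a_i-\alpha=\mathrm{const}\cdot q^i$. Solving, we find that $b_i$ and $c_i$ are affine in $q^i$, with constant terms $q^{D+e-t}/(q-1)$ and $q^t/(1-q)$. The conditions $b_d=c_0=0$ then determine them. ∎

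From now on, letters without a tilde refer to $U=x$, and letters with a tilde to $U=x_0$.

The nil-DAHA $\overline{\mathcal H}(\kappa,\kappa')$ of [8] is generated by $\mathcal T^{\pm1},\mathcal U,\mathcal X^{\pm1}$. With $\mathcal T'=\mathcal X\mathcal T^{-1}$ and $\mathcal U'=\mathcal X^{-1}(\mathcal U+1)$, its relations are the two quadratic relations following (4.8), together with $\mathcal U(\mathcal U+1)=\mathcal U'^2=0$.

**Theorem 7.3.** *Let $W$ be a mixed irreducible $\mathbf T$-module of a dual polar graph. Then $W$ is fully thin and has an $\mathbb H$-structure. Moreover, there are integers $r,t\ge0$ and $d\ge1$ with $\dim W=2d$ for which the following holds. Put*
$$e'=D+e-2t-d,\qquad\kappa=q^{-e'/2},\qquad\kappa'=\sqrt{-1}\,q^{-d/2},\qquad \tau=\kappa\kappa'.$$
*Then $W$ is an irreducible $\overline{\mathcal H}(\kappa,\kappa')$-module on which $\mathcal U'=q\,\mathcal U\mathcal X$ and*
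$$A=\alpha+\frac{q^t(\mathcal X+\mathcal X^{-1})}{\tau(1-q)},\qquad q^rK=\kappa'(\mathcal T\mathcal U'+\mathcal U\mathcal T'),\qquad q^r\tilde K=\kappa'(\mathcal T\mathcal U'+q\,\mathcal U\mathcal T').$$

The case $r=t=0$, $d=D$ is [8, Theorem 8.13].

*Proof.* Put $S=\sum_iP_{2i+1}AP_{2i}$. As no edge joins $X_{2i-1}$ to $X_{2i}$, the matrix $F$ preserves each cell, $\tilde R$ raises the cell index by $2$, and
$$R=\tilde R+S,\qquad\tilde F=F+S+S^{\mathsf T}.$$
The part of Lemma 7.1 for $x_0$ that raises the index by $3$ reads $S\tilde R=q\tilde RS$.

The matrix $\Upsilon$ is central in $\mathbf T$, so it acts on $W$ as a scalar $\upsilon$. On $P_{2i}W+P_{2i+1}W$ we have
$$\tilde\Upsilon=\begin{pmatrix}\upsilon&q^{-i}S^{\mathsf T}\\q^{-i}S&q\upsilon\end{pmatrix},\qquad(\tilde\Upsilon-\upsilon)(\tilde\Upsilon-q\upsilon)=q^{-2i}\operatorname{diag}(S^{\mathsf T}S,SS^{\mathsf T}).$$
The last operator commutes with $A$ and the $P_k$, so it is a scalar on $W$. This scalar is non-zero, since otherwise the even cells would give a proper submodule. Hence $S\colon P_{2i}W\to P_{2i+1}W$ is bijective, and the first cell meeting $W$ has an even index $2r$.

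Choose an irreducible $T$-submodule meeting this cell, with $u_i,t,d$ as in Lemma 7.2. Write $u_i=w_{i-1}^++w_i^-$, where $w_i^-\in P_{2(r+i)}W$ and $w_i^+\in P_{2(r+i)+1}W$. By induction,
$$c_1\cdots c_i\,u_i=R^iu_0=\tilde R^iu_0+[i]\tilde R^{i-1}Su_0.$$
As $Su_0\ne0$, we have $d\ge1$. From $R^{d+1}u_0=0$ we get $S\tilde R^du_0=q^d\tilde R^dSu_0=0$, and so $w_d^-=0$. Then $w_{d-1}^+=u_d\neq0$. With $w_d^+=0$, it follows for $0\le i<d$ that
$$w_i^\pm\ne0,\qquad\tilde Rw_i^\pm=c_{i+1}w^\pm_{i+1},\qquad Sw_i^-=q^{t+i}w_i^+.$$
Since $q^{-2i}S^{\mathsf T}S$ is a fixed scalar on the even cells, $S^{\mathsf T}w_i^+=\nu q^iw_i^-$ for some constant $\nu$. Splitting $Lu_{i+1}=b_iu_i$ by the parity of the cells gives
$$\tilde Lw_i^+=b_iw_{i-1}^+,\qquad\tilde Lw^-_{i+1}=(b_i-\nu q^i)w_i^-.$$
The case $i=d-1$ gives $\nu=q^{t+e'}$. Altogether, with $w_{-1}^\pm=0$,
$$\begin{aligned}Aw_i^-&=b_iw^-_{i-1}+a_iw_i^-+q^{t+i}w_i^++c_{i+1}w^-_{i+1},\\Aw_i^+&=b_iw^+_{i-1}+q^{t+e'+i}w_i^-+a_{i+1}w_i^++c_{i+1}w^+_{i+1}.\end{aligned}\tag{7.1}$$
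So the $w_i^\pm$ with $0\le i<d$ form a basis of $W$. By Lemma 7.2, $W$ is fully thin, and Theorem 5.2 gives the $\mathbb H$-structure.

By (7.1), the span of the $u_i$ and the span of the $w_i^-+w_i^+$ are $A$-invariant. Let $\pi,\tilde\pi$ be the orthogonal projections onto them, and define $\mathcal T,\mathcal T',\mathcal X$ by (4.8). The symmetry of $A$ gives $\|w_i^+\|^2=q^{e'}\|w_i^-\|^2$ and $c_i\|w_i^-\|^2=b_i\|w_{i-1}^-\|^2$. Hence $\mathcal T$ acts on $w_i^-,w_i^+$ as
$$\begin{pmatrix}\kappa-\kappa^{-1}&\kappa^{-1}\\\kappa&0\end{pmatrix}.$$
The diagonal entry of $\pi$ at $w_i^-$ is $(q^d-q^i)/(q^d-1)$, so that of $\mathcal T'$ is $\kappa'q^i$.

Next, $Zu_0=(1+q^{e'})^{-1}(u_0+u_1/[d])$. By the argument following (4.6), this determines $Z$ on $W$:
$$Z-1=\frac{A-\theta_t}{q^t[d](1+q^{e'})}.$$
With (4.9), this gives the formula for $A$.

Let $Y_-$ act as $q^{-i}$ on $w_i^-$ and as $0$ on $w_i^+$. Let $Y_+$ act as $0$ on $w_i^-$ and as $q^{-i-1}$ on $w_i^+$. Put
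$$\mathcal U'=\kappa'^{-1}\mathcal T^{-1}Y_-,\qquad\mathcal U=\kappa'^{-1}Y_+\mathcal T'^{-1}.$$
The formulas for $K$ and $\tilde K$ then hold by construction.

On each block of $\mathcal T$, both $\mathcal T^{-1}Y_-$ and $qY_+\mathcal T$ equal $\left(\begin{smallmatrix}0&0\\\kappa q^{-i}&0\end{smallmatrix}\right)$. So $\mathcal U'=q\,\mathcal U\mathcal X$ and $\mathcal U'^2=0$.

On a $2\times2$ block of $\mathcal T'$ we have $\mathcal T'^{-1}=\mathcal T'-\operatorname{trace}\mathcal T'$, and the diagonal entry $\kappa'q^i$ gives $\mathcal T'Y_--Y_+\mathcal T'^{-1}=\kappa'$. The same identity holds on the two end blocks, where $\mathcal T'=\kappa'$ and $\kappa'^2=-q^{-d}$. Thus $\mathcal X\mathcal U'=\mathcal U+1$, and $\mathcal U(\mathcal U+1)=q^{-1}\mathcal U'^2=0$. The module is irreducible because $A,K,\tilde K$ generate $\mathbf T$. ∎

## 8 Non-symmetric polynomials and orthogonality relations

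Fix a non-symmetric Leonard system with the basis (4.4), and fix $\kappa,\kappa'$ as in (4.8). The two-component description below follows the idea of Koornwinder and Bouzeffour [3]. For factorizations into block diagonal matrices in the DAHA setting, see also [18].

By (4.9), $Z=\xi(\mathcal X)$, where
$$\xi(\eta)=1+\frac{\eta+\eta^{-1}-\tau-\tau^{-1}}{(\kappa+\kappa^{-1})(\kappa'+\kappa'^{-1})}.$$
Since $\mathcal T'v_0=\kappa'v_0$, we also have $\tilde\pi v_0=\varphi(\mathcal X)v_0$, where
$$\varphi(\eta)=\frac{\kappa+\kappa'\eta^{-1}}{\kappa+\kappa^{-1}}.$$
Every Laurent polynomial $G$ is uniquely of the form $G_1(\xi)\varphi+G_2(\xi)(1-\varphi)$ with polynomials $G_1,G_2$.

Let $p_i$ and $p_i^\perp$ be the monic polynomials of the Leonard pairs $Z,\tilde B$ on $\tilde\pi W$ and on $(1-\tilde\pi)W$. That is, they are the characteristic polynomials of the leading $i\times i$ submatrices of $Z$ in the eigenbases of $\tilde B$. By Leonard's theorem [9, 17], they belong to the terminating branch of the Askey scheme. Define the *non-symmetric polynomials* $L_0,\dots,L_n$ by
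$$\begin{aligned}L_{2i}&=p_i(\xi)\varphi+p_i^\perp(\xi)(1-\varphi),\\ L_{2i+1}&=(1-\mu_{2i})p_i(\xi)\varphi-\mu_{2i}p_i^\perp(\xi)(1-\varphi).\end{aligned}$$
Let $\mathfrak L$ be the span of the first $n+1$ of the monomials $1,\eta^{-1},\eta,\eta^{-2},\eta^2,\dots$. For an eigenvalue $z$ of $Z$, let $m(z)$ be the $(0,0)$-entry of $E_z$. This is the weight function of the Leonard pair on $\pi W$.

**Theorem 8.1.** *The following* (i)–(iii) *hold.*

(i) *We have $L_k(\mathcal X)v_0=v_k$, and the $L_k$ form a basis of $\mathfrak L$.*

(ii) *For $k\le n-2$ we have $\eta^{\pm1}L_k=\sum_l(\mathcal X^{\pm1})_{lk}L_l$. The sum has at most four terms, and the coefficients are given by (4.4) and (4.8).*

(iii) *For the bilinear form*
$$\langle G,H\rangle=\sum_zm(z)\bigl(z\,G_1(z)H_1(z)+(1-z)\,G_2(z)H_2(z)\bigr),$$
*we have $\langle L_k,L_l\rangle=\delta_{k,l}\prod_{j<k}\mu_j(1-\mu_j)$.*

*Proof.* (i) The vectors $p_i(Z)\tilde\pi v_0$ and $p_i^\perp(Z)(1-\tilde\pi)v_0$ lie in the $\tilde\theta_i^*$-eigenspace of $\tilde B$. Since $Z_{k+2,k}=1$ for all $k$, their sum is congruent to $Z^iv_0$, and hence to $v_{2i}$, modulo $v_0,\dots,v_{2i-1}$. So the sum equals $v_{2i}$. Now use $v_{2i+1}=(\tilde\pi-\mu_{2i})v_{2i}$. Each $L_k$ lies in the span of the first $k+1$ monomials. So $G\mapsto G(\mathcal X)v_0$ is a bijection from $\mathfrak L$ to $W$, and it sends $L_k$ to $v_k$.

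(ii) Both sides lie in $\mathfrak L$ and have the same image in $W$. Each of $\mathcal X^{\pm1}$ is a product of two block diagonal matrices, so its columns have at most four non-zero entries.

(iii) Give $W$ the bilinear form $(v_k,v_l)=\delta_{k,l}\prod_{j<k}\mu_j(1-\mu_j)$. By (4.4), $\pi$ and $\tilde\pi$ are symmetric for this form. Since $\pi\tilde\pi v_0=Zv_0$, we have $(E_z\tilde\pi v_0,v_0)=z\,m(z)$. Hence $(G(\mathcal X)v_0,H(\mathcal X)v_0)=\langle G,H\rangle$, and (i) completes the proof. ∎

**Remark 8.2.** On the primary module of $\Gamma$, with $v_0=\hat x$, all these quantities are combinatorial:
$$\mu_k=\frac{|X_k|}{|X_k|+|X_{k+1}|},\qquad v_k=\mu_0\cdots\mu_{k-1}\hat X_k,\qquad z_j=\frac{\theta_j-\theta_{\min}}{\theta_0-\theta_{\min}},\qquad m(z_j)=\frac{\operatorname{rank}E_j}{|X|}.$$
So the polynomials $L_k/(\mu_0\cdots\mu_{k-1})$ are orthogonal, with squared norms $|X_k|$. For a dual polar graph and $\kappa,\kappa'$ as in Theorem 7.3, they are the non-symmetric dual $q$-Krawtchouk polynomials of [8], by the bijection in (i).
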